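\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Totally Real Fields and the\\ Minimal Ramification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, let $m(G)$ be the least number of primes of $\QQ$, the infinite one included, that ramify in a Galois extension with group $G$. The Boston--Markin conjecture predicts that $m(S_m^n)=n$. Bary-Soroker and Schlank proved that $m(S_m)\leq 4$ and $m(S_m^n)\leq n+4$. We prove that
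\[
n\leq m(S_m^n)\leq n+1
\]
for every odd $m\geq 3$ and every $n\geq 1$. Our fields are totally real. In particular, every symmetric group of odd degree is the Galois group of a totally real field in which at most two primes ramify.

The proof combines a deformation of the Chebyshev polynomials, an elliptic curve of rank at least two, and primes of Friedlander--Iwaniec type.
\end{abstract}

\section{Introduction}

This paper is about realizing symmetric groups and their powers over $\QQ$ with few ramified places. We recall the problem, state the result, and then explain the construction and its sources.

\subsection{The Minimal Ramification Problem}

Let $G$ be a nontrivial finite group. We write $m(G)$ for the least number of ramified primes in a Galois extension of $\QQ$ with group $G$, where \emph{the infinite prime is counted}. Let $d(G^{ab})$ be the minimal number of generators of the abelianization, with $d(1)=1$. The theorems of Kronecker--Weber and Minkowski give $m(G)\geq d(G^{ab})$.

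\begin{conjecture}[Boston--Markin \cite{BM}]\label{conj}
Equality holds for every $G$.
\end{conjecture}

For the symmetric group $S_m$, the conjecture asks for a totally real field ramified at a single prime. Such fields exist under Schinzel's Hypothesis H; see Plans \cite{Plans}, Bary-Soroker, Entin, and Fehm \cite{BEF}, and Entin \cite{Entin}. Unconditionally, Bary-Soroker and Schlank \cite{BS} proved that
\begin{equation}\label{eq:BS}
m(S_m)\leq 4\qquad\mbox{and}\qquad m(S_m^n)\leq n+4,
\end{equation}
by specializing trinomials with the help of the Green--Tao--Ziegler theorem. For $m>3$ all of their fields are ramified at infinity. To our knowledge, \eqref{eq:BS} are the best published bounds that are uniform in $m$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $m\geq 3$ be odd and let $n\geq 1$. There are infinitely many totally real, tamely ramified Galois extensions of $\QQ$ with group $S_m^n$ in which at most $n+1$ primes ramify. Consequently
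\[
m(S_m)\leq 2\qquad\mbox{and}\qquad n\leq m(S_m^n)\leq n+1.
\]
\end{theorem}

The theorem is unconditional. It falls short of Conjecture~\ref{conj} by one prime, and it says nothing about even $m$. The parity of $m$ enters in several places; most importantly, we need an $(m-1)$-cycle to be an odd permutation.

\subsection{Methods}

We use a family of coverings of degree $m$, depending on a parameter $t$, which has totally real fibres. Each covering has four branch points, so a direct specialization would cost four primes. Three of the branch points have ramification index two. By Abhyankar's lemma, such a point costs nothing if the corresponding linear form takes a square value. This device is standard; see \cite{BEF} for its use in the function field version of the problem.

In \S\ref{sec:ram} we show that if $t$ is the abscissa of a rational point $P$ of a certain elliptic curve $E$, then a substitution confines the ramification, apart from finitely many primes, to the divisors of
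\[
a^2+Dz^4\qquad\mbox{and}\qquad a-\lambda(P)z^2 .
\]
Here $D$ is a constant and $\lambda$ is a rational function on $E$. The key point is that the first expression does not depend on $P$. The finitely many remaining primes are removed in \S\ref{sec:local}.

The first expression captures primes, by the theorem of Friedlander and Iwaniec \cite{FI} as generalized by Xiao \cite{Xiao}. For a given $P$ we cannot make both expressions prime. (With a free variable in place of $z^2$, much more is known; see \cite{AW}.) Instead we show in \S\ref{sec:primes} that for most $(a,z)$ the second expression is prime for \emph{some} $P$. This is a second moment argument, in the spirit of Schinzel's hypothesis on average \cite{SS}.

There are barely enough points for this. When $a$ has size $N$, a curve of rank two supplies only about $c\log N$ usable points, with $c$ small. We make up the difference by requiring $a^2+Dz^4$ to be a quadratic non-residue modulo many small primes. As with Euler's polynomial $x^2+x+41$, those primes then divide none of the numbers $a-\lambda(P)z^2$. The proof is completed in \S\ref{sec:final}.

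Throughout, $m\geq3$ is odd, $k=m-1$, and $\ell$ denotes a prime number.

\section{Ramification in a Family of Coverings}\label{sec:ram}

\subsection{A Deformation of the Chebyshev Polynomials}

Let $C_j\in\ZZ[X]$ be defined by $C_j(u+u^{-1})=u^j+u^{-j}$. Put
\[
F_0=C_m+2tC_{m-1}+t^2C_{m-2},\qquad F_1=tX+1+t^2,\qquad F_{t,T}=F_0-TF_1 .
\]
Then $F_{t,T}$ is monic of degree $m$ in $X$. For $X=u+u^{-1}$ we have $F_1=(u+t)(1+tu)/u$ and
\begin{equation}\label{eq:Blaschke}
\frac{F_0}{F_1}=\beta(u)+\frac1{\beta(u)},\qquad\mbox{where}\quad \beta(u)=u^k\,\frac{u+t}{1+tu}.
\end{equation}

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item If $0<t<1$ and $-2<T<2$, then $F_{t,T}$ has $m$ distinct real roots.
\item Over $\QQ(t)$, the map $X\mapsto F_0/F_1$ has branch points $2,-2,T_0,\infty$, and the ramification indices above the first three are at most $2$. Here
\begin{equation}\label{eq:T0}
T_0-2=\frac{m+(m-2)t}{t(1-t)}\,\gamma(t)^2\qquad\mbox{for some }\gamma\in\QQ(t)^\times .
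\end{equation}
\item The only poles of $T_0$ are $t=0$, where $T_0\sim m^mk^{-k}t^{-m}$, and $t=\infty$, where the order is $m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$ the function $\beta$ is a Blaschke product of degree $m$. Write $T=2\cos\theta$ with $0<\theta<\pi$. The equation $\beta(u)=e^{i\theta}$ has $m$ distinct solutions on the unit circle. No two are inverse to each other, since $\beta(1/u)=1/\beta(u)$. This proves the first assertion.

As $m$ is odd, the expressions
\[
G_\pm=\frac{(u^{m/2}\mp u^{-m/2})+t(u^{m/2-1}\mp u^{1-m/2})}{u^{1/2}\mp u^{-1/2}}
\]
lie in $\ZZ[t,X]$. Their terms of highest total degree are $X^{k/2}+tX^{k/2-1}$. From \eqref{eq:Blaschke} and $u\beta'/\beta=k+(1-t^2)/F_1$ we get
\[
F_0\mp2F_1=(X\mp2)G_\pm^2,\qquad
\frac{d}{dX}\frac{F_0}{F_1}=\frac{G_+G_-\,(kF_1+1-t^2)}{F_1^2}.
\]
The last factor of the numerator vanishes at $X_0=-(m+(m-2)t^2)/(kt)$. Since $X_0$ has a pole at $t=0$, it is not a root of $G_+G_-$. Moreover $G_+G_-$ is separable, because at $t=0$ it equals $(u^m-u^{-m})/(u-u^{-1})$. So the finite critical points are simple, and the finite critical values are $\pm2$ and $T_0=F_0(X_0)/F_1(X_0)$. Substituting $X_0$ gives
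\[
T_0\mp2=\frac{m\pm(m-2)t}{t(1\mp t)}\,G_\pm(X_0)^2 .
\]
This proves \eqref{eq:T0}. One of these two formulas shows that $T_0$ is regular at $t=-1$, and the other that it is regular at $t=1$. The behaviour at $0$ and $\infty$ is read off from the leading terms of $G_+$.
\end{proof}

\subsection{Removing Ramification}

Let $D$ be a positive integer. Consider the elliptic curve
\begin{equation}\label{eq:E}
E=E_D\colon\quad Dy^2=t(1-t)\big(m+(m-2)t\big),
\end{equation}
with origin $O=(0,0)$, and the rational functions
\[
\eps=\frac{2y}{(m+(m-2)t)\gamma(t)},\qquad \lambda=\frac{D\eps^2-1}{2\eps}
\]
on it. They satisfy
\begin{equation}\label{eq:eps}
T_0-2=\frac4{D\eps^2},\qquad \lambda^2+D=\Big(\frac{D\eps^2+1}{2\eps}\Big)^2 .
\end{equation}
In particular $\eps$ vanishes exactly where $t\in\{0,\infty\}$, and $\lambda(O)=\infty$.

Let $a,z$ be coordinates on $\mathbb{A}^2$ and put $Q=a^2+Dz^4$. We define a rational function $T$ on $\mathbb{A}^2\times E$ by the first of the following equations; the other two follow by expanding.
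\begin{equation}\label{eq:three}
\begin{gathered}
T+2=\frac{4(\eps a+z^2)^2}{\eps^2Q},\qquad
T-2=\frac{8z^2(a-\lambda z^2)}{\eps Q},\\
T-T_0=-\frac{4(a-D\eps z^2)^2}{D\eps^2Q}.
\end{gathered}
\end{equation}
Identifying $[a:b]\in\PP^1$ with $a/b$, we put
\[
U=\big\{(a,z,P)\in\mathbb{A}^2\times E:\ Q\neq0,\ [a:z^2]\neq\lambda(P)\big\}.
\]
Let $\phi\colon\widetilde U\to U$ be the normalization of $U$ in $\QQ(U)[X]/(F_{t,T})$.

\begin{proposition}\label{prop:etale}
The morphism $\phi$ is finite \'etale. Its fibre at $(a,1,O)\in U$ is defined by
\begin{equation}\label{eq:cusp}
Z^m-s(Z+1),\qquad s=\frac{m^m}{k^k}\cdot\frac{D}{a^2+D},
\end{equation}
whenever this polynomial is separable.
\end{proposition}

\begin{proof}
We may work over $\overline\QQ$. Since $U$ is smooth, by purity of the branch locus \cite[X.3.1]{SGA} it suffices to show that no prime divisor of $U$ ramifies.

Suppose first that the divisor dominates $E$. Its valuation is trivial on $\overline\QQ(E)$, and both $Q$ and $a-\lambda z^2$ are units. By \eqref{eq:three}, $T$ is integral, and $T\pm2$ and $T-T_0$ have even valuation. So the divisor is unramified, by Lemma~\ref{lem:family} and Abhyankar's lemma.

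Every other prime divisor is the fibre over a point $P\in E$. In each case we exhibit a monic defining polynomial whose restriction to this fibre is separable.

If $t(P)\neq0,\infty$, then $T$ restricts to $-2+4(a+z^2/\eps(P))^2/Q$, which is nonconstant. A multiple root of $F_{t(P),T}$ would be a root of the nonzero polynomial $F_0'F_1-F_0F_1'$, hence a constant. The equation $F_0'=t(P)T$ at that root would then force $T$ to be constant.

If $P=O$, we write $T+2=D(T_0-2)(\eps a+z^2)^2/Q$. Thus $t^mT$ restricts to the nonconstant function $s=m^mk^{-k}Dz^4/Q$, and $t^mF_{t,T}(Z/t)$ restricts to $Z^m-s(Z+1)$, which is separable. The coefficients of $t^mF_{t,T}(Z/t)$ are regular at every point of $U$ above $O$, so this also proves the last assertion.

If $t(P)=\infty$, then likewise $t^{2-m}T$ restricts to a nonzero constant multiple $s'$ of $z^4/Q$. So $t^{-m}F_{t,T}(tZ)$ restricts to $(Z+1)\big(Z^{m-2}(Z+1)-s'\big)$, which is separable.
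\end{proof}

We now spread out. There is a finite set $S_0$ of primes, containing the divisors of $2mD$, such that over $\ZZ[S_0^{-1}]$ the curve $E$ extends to an elliptic curve, $\lambda$ extends to a finite morphism to $\PP^1$, and $\phi$ extends to a finite \'etale covering of the scheme $\cU$ defined by the same conditions as $U$. Hence
\begin{equation}\label{eq:spread}
\mbox{for $\ell\notin S_0$, the fibre of $\phi$ at a point of $\cU(\ZZ_\ell)$ is unramified over $\QQ_\ell$.}
\end{equation}

\section{Universally Ramified Primes}\label{sec:local}

We choose $D$ so that $E$ has many rational points and no prime is forced to ramify. The first lemma uses a known method of constructing twists of rank two; compare \cite{RS}.

\begin{lemma}\label{lem:D}
There is a positive integer $D$ such that $E_D(\QQ)$ has rank at least $2$ and $-D$ is a square in $\QQ_\ell$ for every $\ell\mid m$.
\end{lemma}

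\begin{proof}
Let $u$ be a variable, and put
\begin{gather*}
D(u)=(3m-2)(1+u^2)(2m-2-mu^2)\big((2m-2)u^2-m\big),\\
t_1=\frac{2m-2-mu^2}{(m-2)(1+u^2)},\qquad y_1=\frac1{(m-2)(1+u^2)^2}.
\end{gather*}
Direct substitution shows that $(t_1,y_1)$ and $(t_2,y_2)=(1-t_1,uy_1)$ lie on $E_{D(u)}$. They define two morphisms $(t_i,y_i\sqrt{D(u)})$ from the curve with function field $\QQ(u,\sqrt{D(u)})$ to $E_1$. The pull-backs of the invariant differential $dt/y$ are
\[
-2(3m-2)\frac{u\,du}{\sqrt{D(u)}}\qquad\mbox{and}\qquad 2(3m-2)\frac{du}{\sqrt{D(u)}} .
\]
These are linearly independent, so the two points are independent in $E_{D(u)}(\QQ(u))$.

Since $D(u)$ is not a square in $\overline\QQ(u)$, the curve $E_{D(u)}$ is nonconstant. By Silverman's specialization theorem \cite[Theorem C]{Silverman}, the points remain independent for all but finitely many $u\in\QQ$. Now $D(1)=2(3m-2)(m-2)^2$ is positive, and $-D(1)\equiv16\pmod m$. So we take $u\in\QQ$ close to $1$ in $\RR$ and in $\QQ_\ell$ for all $\ell\mid m$, and multiply $D(u)$ by a square to make it an integer.
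\end{proof}

We fix such a $D$ for the rest of the paper.

\begin{proposition}\label{prop:local}
There exist a finite set of primes $S\supseteq S_0$, a subgroup $\Gamma\leq E(\QQ)$ of finite index, and nonempty open sets $V_\ell\subseteq\QQ_\ell$, one for every prime $\ell$, with the following properties.
\begin{enumerate}
\item For every $\ell$, $a\in V_\ell$, and $P\in\Gamma$, the point $(a,1,P)$ lies in $U(\QQ_\ell)$, and the fibre of $\phi$ there is unramified. In particular $\lambda(P)\notin V_\ell$.
\item For every cycle type in $S_m$ there is $\ell\in S$ such that Frobenius acts with this cycle type on all of these fibres.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find, for $\ell\in S_0$, an element $a_\ell\in\QQ_\ell$ at which \eqref{eq:cusp} is separable and defines an unramified algebra. If $\ell\mid m$, take $a_\ell=(1+m^m)\sqrt{-D}$. Then $s=-k^{-k}(2+m^m)^{-1}$ is a unit, and \eqref{eq:cusp} is separable modulo $\ell$. If $\ell\nmid m$, take $a_\ell=\ell^{-i}$ with $i$ large, so that $v_\ell(s)=2i+v_\ell(D/k^k)$. Since $m$ is odd, we can arrange that $v_\ell(s)=mj$ with $j>0$. After rescaling $Z$ by $\ell^j$, the polynomial reduces to $Z^m$ minus a unit, which is separable.

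Next, $Z^m-s(Z+1)$ has Galois group $S_m$ over $\overline\QQ(s)$, since its inertia groups are generated by an $m$-cycle, a transposition, and (at $s=\infty$) an $(m-1)$-cycle. Its group over the quadratic extension $\overline\QQ(a)$ has index at most two in $S_m$. This group still contains an $(m-1)$-cycle, because $s$ has a simple pole at $a=\sqrt{-D}$. That cycle is odd, so the group is $S_m$. By Hilbert's irreducibility theorem, \eqref{eq:cusp} has group $S_m$ over $\QQ$ for some $a_*\in\QQ$. By Chebotarev's theorem, for each cycle type we can choose an unramified prime $\ell\notin S_0$ with Frobenius of that type. We put $a_\ell=a_*$ for these primes, and let $S$ consist of them and of $S_0$.

The isomorphism class of the fibre of $\phi$ is locally constant on $U(\QQ_\ell)$, by Krasner's lemma. So for $\ell\in S$ there are an open neighbourhood $V_\ell$ of $a_\ell$ and an open subgroup $\Gamma_\ell\leq E(\QQ_\ell)$ such that $V_\ell\times\{1\}\times\Gamma_\ell$ lies in $U(\QQ_\ell)$ and the fibre is constant on it. Let $\Gamma$ be the group of rational points that lie in $\Gamma_\ell$ for all $\ell\in S$.

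For $\ell\notin S$, put
\[
V_\ell=\{a\in\ZZ_\ell:\ a^2+D\mbox{ is a quadratic non-residue modulo }\ell\}.
\]
This set is nonempty, as $\sum_{a\bmod\ell}\big(\frac{a^2+D}{\ell}\big)=-1$. For $P\in E(\QQ)$, either $\lambda(P)=\infty$ or $\lambda(P)^2+D$ is a rational square, by \eqref{eq:eps}. Hence $\lambda(P)$ and $a\in V_\ell$ have different reductions in $\PP^1(\FF_\ell)$. So $(a,1,P)\in\cU(\ZZ_\ell)$, and \eqref{eq:spread} applies.
\end{proof}

\section{Prime Values of Polynomials}\label{sec:primes}

\subsection{Local Conditions}

Let $w$ be larger than every prime factor of $6D$. Put $W=\prod_{\ell\leq w}\ell$ and $\omega=W/\varphi(W)$. Note that $\omega\to\infty$ as $w\to\infty$.

\begin{definition}
A \emph{frame} is a pair $(a_0,M)$, where $a_0\in\ZZ[1/W]$ and $M$ is a power of $W$ so large that $v_\ell(2a_0M)$ and $v_\ell(M^2)$ exceed $v_\ell(a_0^2+D)$ for all $\ell\leq w$. A number $\lambda\in\QQ$ is \emph{admissible} if $\lambda\notin a_0+M\ZZ_\ell$ for all $\ell\leq w$.
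\end{definition}

In this section $\lambda$ always denotes such a number. Given a frame, put $c_0=\prod_{\ell\leq w}\ell^{v_\ell(a_0^2+D)}$ and define
\[
f(x,b)=\frac{(a_0b+Mx)^2+Db^2}{c_0},\qquad L_\lambda(x,b)=Bb-Ax,
\]
where $B/A=(\lambda-a_0)/M$ in lowest terms and $A>0$. Both are primitive integral forms. Modulo each $\ell\leq w$ they are unit multiples of $b^2$ and of $b$, respectively. With $a=a_0z^2+Mx$ we have
\begin{equation}\label{eq:forms}
c_0f(x,z^2)=a^2+Dz^4,\qquad L_\lambda(x,z^2)=\frac AM(\lambda z^2-a).
\end{equation}

Call a prime $\ell>w$ \emph{singular} for a pair $\lambda\neq\lambda'$ if their reductions in $\PP^1(\FF_\ell)$ coincide, or if one of them is a root of $X^2+D$. Equivalently, two of the forms $f,L_\lambda,L_{\lambda'}$ have a common zero in $\PP^1(\FF_\ell)$. Put $\theta_\ell=\ell^{-1}$ if $\ell$ is singular and $\theta_\ell=\ell^{-2}$ otherwise, and let
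\[
\Theta(\lambda,\lambda')=\prod_{\ell>w}(1+C\theta_\ell),
\]
where $C$ is a sufficiently large absolute constant. Finally, for parameters $N$ and $\delta$, put
\begin{align*}
\Omega&=\{(x,z)\in\ZZ^2:\ |a_0z^2+Mx|\leq N,\ 0<z\leq\sqrt N,\ \gcd(z,W)=1\},\\
\Omega'&=\{(x,z)\in\Omega:\ z>\delta^2\sqrt N\}.
\end{align*}

\begin{theorem}\label{thm:primes}
There are $\delta\in(0,1/10)$ and $w_0$, depending only on $D$, such that for every $w\geq w_0$ and every frame the following holds for an unbounded set of $N$. Let $\cL\subseteq[2\delta^{-4},3\delta^{-4}]$ be a set of admissible numbers of height at most $N^{\delta/2}$. Assume that
\begin{enumerate}
\item $\#\cL\geq\delta^{-2}\omega^{-1}\log N$, and
\item the mean of $\Theta$ over pairs of distinct elements of $\cL$ is at most $1+\delta^2$.
\end{enumerate}
Then there are $\gg N^{3/2}/\log N$ pairs $(x,z)\in\Omega'$ such that $f(x,z^2)$ is prime and, for some $\lambda\in\cL$, the number $L_\lambda(x,z^2)$ is a prime in $[N^{1/2},N^{1+\delta}]$. The implied constant depends only on $D$, $w$, and the frame.
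\end{theorem}

The proof occupies the rest of this section. We take $\delta$ small, then $w$ large, and then $N$ large in terms of everything else. It is essential that $\delta$ not depend on $w$. Accordingly, implied constants in this section are absolute unless indicated, while terms $o(1)$ may depend on $\delta$, $w$, and the frame. We put
\[
R_0=N^\delta,\qquad R=N^{100\delta}.
\]

We write $\EE$ for the average over $\Omega$, and $\EE'\Psi=\EE(\one_{\Omega'}\Psi)$. For a periodic function $\Psi$ on $\ZZ^2$, let $\langle\Psi\rangle$ be its mean over the residue classes with $\gcd(z,W)=1$. Suppose that $\Psi$ is a sum of $R^{O(1)}$ functions, each of size and period $R^{O(1)}$. Suppose also that a function $\Xi$ has size $R^{O(1)}$ and changes by at most $R^{O(1)}N^{-1/2}$ between neighbouring lattice points in the region defining $\Omega$. Then
\begin{equation}\label{eq:periodic}
\EE'(\Xi\Psi)=\langle\Psi\rangle\,\EE'\Xi+o(1),
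\end{equation}
and likewise for $\EE$. Indeed, for each summand, tile the plane by squares whose side is $W$ times the period. The squares that meet the boundary contain a proportion $R^{O(1)}N^{-1/2}$ of the points, and $\Xi$ is nearly constant on each of the others. The total error is $R^{O(1)}N^{-1/2}$, which is $o(1)$ for small $\delta$.

Fix a smooth compactly supported $\Phi\colon\RR\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $\Phi_R(d)=\Phi(\log d/\log R)$. As in \cite[Appendix D]{GT}, Fourier inversion for $e^y\Phi(y)$ gives a Schwartz function $\psi$, of integral $1$, with
\begin{equation}\label{eq:Mellin}
\Phi_R(d)=\int_\RR\psi(\tau)\,d^{-(1+i\tau)/\log R}\,\mathrm{d}\tau .
\end{equation}

\subsection{A Sieve Weight}

We need the following generalization of the Friedlander--Iwaniec theorem.

\begin{theorem}[{Xiao \cite[Theorem 1.1]{Xiao}}]\label{thm:Xiao}
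Let $f$ be a primitive positive definite integral binary quadratic form with $f(x,1)\not\equiv x(x+1)\pmod2$. As $X\to\infty$, the number of $(x,z)\in\ZZ^2$ for which $f(x,z^2)$ is a prime not exceeding $X$ is asymptotic to
\[
\frac{\mathfrak c_f}{\log X}\cdot\operatorname{area}\{(x,z)\in\RR^2: f(x,z^2)\leq X\},
\]
where $\mathfrak c_f$ is the product of the local densities.
\end{theorem}

Write $\chi_D(\ell)=\big(\frac{-D}{\ell}\big)$. For our form, let $g(\ell)$ be the proportion of pairs $(x,z)$ modulo $\ell$ with $\ell\mid f(x,z^2)$. Then $g(\ell)=1/\ell$ for $\ell\leq w$, and
\begin{equation}\label{eq:g}
1-g(\ell)=(1-1/\ell)(1-\chi_D(\ell)/\ell)\qquad(\ell>w).
\end{equation}
So the local densities $(1-g(\ell))/(1-1/\ell)$ are $1$ for $\ell\leq w$ and $1-\chi_D(\ell)/\ell$ for $\ell>w$. Hence $\mathfrak c_f\geq1/2$ once $w$ is large in terms of $D$.\footnote{The product displayed in the arXiv version of \cite{Xiao} is computed under the condition $\ell\nmid z$. For our form its factors are $(1-1/\ell)^{-1}$ and $1-\chi_D(\ell)/(\ell-1)$, respectively. We use only the bound $\mathfrak c_f\geq1/2$, which holds for both products.}

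For $\ell>w$ put
\[
h(\ell)=\frac{g(\ell)}{1-g(\ell)},\qquad \xi_\ell(x,z)=\frac{\one_{\ell\nmid f(x,z^2)}}{1-g(\ell)}-1 .
\]
Then $|\xi_\ell|\leq1$, $\langle\xi_\ell\rangle=0$, and $\langle\xi_\ell^2\rangle=h(\ell)$. Extend $h$ and $\xi$ multiplicatively to squarefree $d$ prime to $W$. Summing over such $d$, define the Selberg weight
\[
\nu=\frac1H\Big(\sum_d\Phi_{R_0}(d)\xi_d\Big)^2,\qquad H=\sum_d\Phi_{R_0}(d)^2h(d).
\]
Since $h(\ell)\ll1/\ell$, we have the standard bound $\sum_{d\leq R_0}h(d)\gg\prod_{w<\ell\leq R_0}(1+h(\ell))$. As $R^2=R_0^{200}$, Mertens' theorem and \eqref{eq:g} give
\begin{equation}\label{eq:H}
H\asymp\prod_{w<\ell\leq R^2}(1+h(\ell))\asymp\frac{\delta\log N}{\omega}.
\end{equation}

\begin{lemma}\label{lem:weight}
We have $\EE\nu=1+o(1)$ and $\EE'\nu=1-\delta^2+o(1)$. If $f(x,z^2)$ is a prime larger than $R_0^2$, then $H\leq\nu(x,z)\ll H$. Moreover, for some $c_1>0$ depending only on $D$,
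\[
\EE\big(\nu\one_{f(x,z^2)\ \mathrm{prime}}\big)\geq c_1\delta .
\]
\end{lemma}

\begin{proof}
The $\xi_d$ are orthogonal, so $\langle\nu\rangle=1$, and the first assertion follows from \eqref{eq:periodic}. At a prime value larger than $R_0^2$ we have $\xi_d=h(d)$ for every $d$ that occurs. Together with \eqref{eq:H}, this gives the second assertion.

The region $a^2+Dz^4\leq N^2$, $z>0$, has area $\gg_D N^{3/2}/M$ in the $(x,z)$-plane. Each of its lattice points with $f(x,z^2)$ a prime larger than $w$ belongs to $\Omega$, and $\#\Omega\sim2N^{3/2}/(M\omega)$. By Theorem~\ref{thm:Xiao}, a proportion $\gg_D\omega/\log N$ of $\Omega$ gives primes larger than $R_0^2$. Now multiply by $H$ and use \eqref{eq:H}.
\end{proof}

\subsection{A Model for the Primes}

Let $\vartheta(n)=\log n$ if $n$ is prime, and $\vartheta(n)=0$ otherwise. The coefficients of $L_\lambda$ may be as large as a power of $N$, so we need an approximation to $\vartheta$ with a power saving. We build one from Gallagher's theorem, as in \cite{MV}; compare also \cite{Green}. Below, $\chi$ runs over the primitive Dirichlet characters of conductor $r\leq R^2$, including the trivial one.

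\begin{lemma}\label{lem:Gallagher}
There are an absolute constant $c>0$ and an unbounded set of $R$ such that, for $R^{1/c}\leq Y\leq\exp(\log^2R)$,
\[
\sum_\chi\max_{I}\frac{1}{|I|+Y/R^2}\Big|\sum_{n\in I}\big(\vartheta(n)\chi(n)-\one_{r=1}\big)\Big|\ll\exp\Big(-c\,\frac{\log Y}{\log R}\Big),
\]
where $I$ runs over the subintervals of $[1,Y]$.
\end{lemma}

\begin{proof}
For an absolute $c'>0$, the functions $L(s,\chi)$ have between them at most one real zero $\beta$ with $1-\beta\leq c'/\log R$. Gallagher's theorem \cite[Theorem 7]{Gallagher}, in the form of \cite[Lemma 4.3]{MV}, is the stated bound, except that $\sum_{n\in I}n^{\beta-1}$ must be added to the inner sum for the character with this zero.

We choose $R$ as in \cite{Maier}. Start with any large value. If $1-\beta<c'/(2\log R)$, increase $R$ until equality holds; then $\beta$ is still the unique exceptional zero. So we may assume that $\beta$ does not exist or that $1-\beta\geq c'/(2\log R)$. In the latter case the additional term is at most $\sqrt Y+(|I|+1)\exp(-c'\log Y/(4\log R))$, which is absorbed after decreasing $c$.
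\end{proof}

From now on $N$ is such that $R=N^{100\delta}$ lies in this set. Let $N^{1/2}\leq Y\leq N^{1+\delta}$, $J=Y/R$, and $\vartheta_Y=\vartheta\one_{(R^2,Y]}$. We write $e(\alpha)=e^{2\pi i\alpha}$ and use a hat for the Fourier transform, on $\ZZ$ or on $\RR$. Fix a real even Schwartz function $\rho$ with $\one_{[-1,1]}\leq\widehat\rho\leq\one_{[-2,2]}$. With $c_d$ denoting the Ramanujan sum, define
\[
\vartheta_Y^\sharp=\vartheta_Y*\Upsilon,\qquad \Upsilon(n)=\frac1J\rho\Big(\frac nJ\Big)\sum_{d\geq1}\Phi_R(d)c_d(n).
\]
Put $\eta_\ell(n)=\frac{\ell}{\ell-1}\one_{\ell\nmid n}-1$, extend $\eta$ multiplicatively to squarefree indices, and let
\[
\Lambda_\chi(n)=\overline\chi(n)\frac r{\varphi(r)}\sum_{\gcd(d,r)=1}\mu^2(d)\Phi_R(rd)\eta_d(n).
\]

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item The functions $\vartheta_Y$, $\vartheta_Y^\sharp$, and $\vartheta_Y-\vartheta_Y^\sharp$ have $2$-norm $\ll(Y\log Y)^{1/2}$. The Fourier transform of the last one is $\ll YR^{-1/2}\log^4Y$ everywhere.
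\item We have $\vartheta_Y^\sharp=\sum_\chi b_\chi\Lambda_\chi$, where the $b_\chi$ are smooth functions on $\RR$ with $b_\chi\ll\log Y$, $b_\chi'\ll J^{-1}\log Y$, and
\begin{equation}\label{eq:b}
\sum_\chi\ \sup_{\delta^4Y/6\leq n\leq Y/2}|b_\chi(n)-\one_{r=1}|\ll\delta^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Poisson summation, $\widehat\Upsilon(\alpha)=\sum\Phi_R(d)\widehat\rho(J(\alpha-j/d))$, the sum being over reduced fractions $j/d$. The summands have disjoint supports, so $0\leq\widehat\Upsilon\leq1$. This gives the bounds on the norms. Given $\alpha$, choose $j/d$ with $d\leq J$ and $|\alpha-j/d|\leq1/(dJ)$. If $d\leq R$, then $\widehat\Upsilon(\alpha)=1$. Otherwise Vinogradov's estimate \cite[Theorem 3.1]{Vaughan} gives
\[
\widehat{\vartheta_Y}(\alpha)\ll(Yd^{-1/2}+Y^{4/5}+Y^{1/2}d^{1/2})\log^4Y\ll YR^{-1/2}\log^4Y .
\]

For the second part, suppose that $\gcd(n',d)=1$. Then
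\[
c_d(n-n')=\sum_{\substack{rd'=d\\ \gcd(r,d')=1}}\mu^2(d')\eta_{d'}(n)\frac r{\varphi(r)}\sum_{\substack{\chi\bmod r\\ \text{primitive}}}\chi(n')\overline\chi(n).
\]
Indeed, both sides are multiplicative in $d$, and for prime powers this is the orthogonality of characters. Since $\vartheta_Y$ is supported on primes larger than $R^2$, we obtain the expansion with
\[
b_\chi(n)=\frac1J\sum_{n'}\vartheta_Y(n')\chi(n')\rho\Big(\frac{n-n'}J\Big).
\]
The bounds for $b_\chi$ and $b_\chi'$ are clear. For $n$ in the range of \eqref{eq:b} we have $J^{-1}\sum_{1\leq n'\leq Y}\rho((n-n')/J)=1+o(1)$. Replacing $\vartheta_Y$ by $\vartheta\one_{[1,Y]}$ changes the left side of \eqref{eq:b} by $o(1)$. Now split $[1,Y]$ into intervals of length at most $J$ and sum by parts. By Lemma~\ref{lem:Gallagher} and the rapid decay of $\rho$, the left side of \eqref{eq:b} is $\ll e^{-c/(200\delta)}+o(1)\ll\delta^2$.
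\end{proof}

\subsection{Correlations}

Fix distinct $\lambda,\lambda'\in\cL$. We abbreviate
\[
L=L_\lambda(x,z^2)=Bz^2-Ax,\qquad L'=L_{\lambda'}(x,z^2)=B'z^2-A'x,
\]
and $\Theta=\Theta(\lambda,\lambda')$. All estimates below are uniform in $\lambda$ and $\lambda'$.

\begin{lemma}\label{lem:Euler}
For all $\chi,\chi'$ we have $\langle\nu\Lambda_\chi(L)\Lambda_{\chi'}(L')\rangle\ll\omega^2\Theta$. If both characters are trivial, this mean is $\omega^2(1+O(\Theta-1+\delta^2))$. The same holds for $\langle\nu\Lambda_\chi(L)\rangle$, with $\omega$ in place of $\omega^2$.
\end{lemma}

\begin{proof}
Let $r,r'$ be the conductors. Only primes $\ell\leq R^2$ occur in the four sums that make up $\nu\Lambda_\chi\Lambda_{\chi'}$. Insert \eqref{eq:Mellin} in each of them. By the Chinese Remainder Theorem,
\[
H\,\langle\nu\Lambda_\chi(L)\Lambda_{\chi'}(L')\rangle=\int_{\RR^4}r^{-s_3}(r')^{-s_4}\prod_{\ell\leq R^2}\mathcal E_\ell\ \prod_{j=1}^4\psi(\tau_j)\,\mathrm{d}\tau_j ,
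\]
where $s_j=(1+i\tau_j)/\log R_0$ for $j=1,2$ and $s_j=(1+i\tau_j)/\log R$ for $j=3,4$. For $\ell\nmid Wrr'$ the local factor is
\[
\mathcal E_\ell=\big\langle(1+\ell^{-s_1}\xi_\ell)(1+\ell^{-s_2}\xi_\ell)(1+\ell^{-s_3}\eta_\ell(L))(1+\ell^{-s_4}\eta_\ell(L'))\big\rangle .
\]
For $\ell\leq w$ the first two brackets are omitted. For $\ell\mid r$ the third bracket is replaced by a function of absolute value $1+\eta_\ell(L)$, and similarly for $\ell\mid r'$ and the fourth.

When $\gcd(z,W)=1$, both $L$ and $L'$ are prime to $W$. So $|\prod_{\ell\leq w}\mathcal E_\ell|\leq\omega^2$. For trivial characters this product is $\omega^2+O_w((1+|\tau_3|+|\tau_4|)/\log R)$.

Let $\ell>w$. Each of $\xi_\ell,\eta_\ell(L),\eta_\ell(L')$ has mean zero, equals $-1$ on the zero set of the corresponding polynomial, and is $O(1/\ell)$ elsewhere. These zero sets have density $O(1/\ell)$. Unless $\ell$ is singular, any two of them meet only at $(0,0)$. So a product involving at least two different ones among the three functions has mean $O(\theta_\ell)$. Therefore
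\begin{equation}\label{eq:local}
\mathcal E_\ell=(1+h(\ell)\ell^{-s_1-s_2})(1+O(\theta_\ell))\qquad(\ell\nmid Wrr').
\end{equation}
We take $C$ to be at least the implied constant here. The integral of $\prod_{w<\ell\leq R^2}(1+h(\ell)\ell^{-s_1-s_2})$ against $\psi(\tau_1)\psi(\tau_2)$ is exactly $H$, and the product is $O(H)$ by \eqref{eq:H}. This proves the assertion for trivial characters.

If $\ell>w$ divides $rr'$, we take absolute values and compare with the case $s_1=\dots=s_4=0$, in which all four brackets are nonnegative. This gives
\[
|\mathcal E_\ell|\leq(1+h(\ell))(1+C\theta_\ell)\Big(1+O\Big(\frac1\ell\sum_j|1-\ell^{-s_j}|\Big)\Big).
\]
Since $|1-\ell^{-s_j}|\ll\min(1,|s_j|\log\ell)$, we have $\sum_{\ell\leq R^2}|1-\ell^{-s_j}|/\ell\ll\log(2+|\tau_j|)$. Hence $\prod_\ell|\mathcal E_\ell|\ll\omega^2H\Theta\prod_j(2+|\tau_j|)^{O(1)}$, and the general bound follows from the decay of $\psi$. For the last assertion, omit the fourth bracket throughout.
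\end{proof}

\begin{proposition}\label{prop:corr}
Both $\omega^{-1}\EE'(\nu\vartheta(L))$ and $\omega^{-2}\EE'(\nu\vartheta(L)\vartheta(L'))$ are equal to $1+O(\Theta-1+\delta^2)$.
\end{proposition}

\begin{proof}
Put $Y=3A\lambda N/M$ and $Y'=3A'\lambda'N/M$. On $\Omega'$ we have $|a|\leq N\leq\lambda z^2/2$. So \eqref{eq:forms} and the bound on the height of $\lambda$ give, for large $N$,
\begin{equation}\label{eq:size}
N^{1/2}\leq\delta^4Y/6\leq L\leq Y/2\quad\mbox{on }\Omega',\qquad Y\leq N^{1+\delta},
\end{equation}
and likewise for $L'$. In particular $\vartheta(L)=\vartheta_Y(L)$ on $\Omega'$.

We claim that replacing $\vartheta_Y$ and $\vartheta_{Y'}$ by their models changes the averages by $o(1)$. Let $g_1,g_2$ be absolutely summable functions on $\ZZ$, let $|\gamma_z|\leq1$, and put $\Sigma(\alpha)=\sum_{0<z\leq\sqrt N}\gamma_ze(\alpha z^2)$. By orthogonality,
\begin{equation}\label{eq:trilinear}
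\sum_{x\in\ZZ}\ \sum_{0<z\leq\sqrt N}e(\alpha x)\gamma_z\,g_1(L)g_2(L')
\end{equation}
is the mean of $\widehat g_1(\alpha_1)\widehat g_2(\alpha_2)\Sigma(B\alpha_1+B'\alpha_2)$ over the coset $A\alpha_1+A'\alpha_2=\alpha$ in $(\RR/\ZZ)^2$. Since $AA'(AB'-A'B)\neq0$, each of $\alpha_1$, $\alpha_2$, $B\alpha_1+B'\alpha_2$ is uniformly distributed in $\RR/\ZZ$ on this coset. By H\"older's inequality, \eqref{eq:trilinear} is bounded by
\[
\|\widehat g_1\|_4\|\widehat g_2\|_2\|\Sigma\|_4\ll\|\widehat g_1\|_\infty^{1/2}\|g_1\|_2^{1/2}\|g_2\|_2(N\log N)^{1/4},
\]
where we counted the solutions of $z_1^2+z_2^2=z_3^2+z_4^2$. Take $g_1=\vartheta_Y-\vartheta_Y^\sharp$, and let $g_2$ be $\vartheta_{Y'}$, $\vartheta_{Y'}^\sharp$, or $\one_{[1,Y']}$. By Lemma~\ref{lem:model}, the bound is at most $N^{3/2+5\delta/4+o(1)}R^{-1/4}$.

Now $H\nu$ is a sum of at most $R_0^4$ functions bounded by $1$, each of period at most $R_0^4$. Hence it is a sum of at most $R_0^8$ functions of the form $e(\alpha x)\gamma_z$. For fixed $z$, the set $\Omega'$ is an interval in $x$, whose Fourier transform at $\alpha$ is $O(\min(N,\|\alpha\|^{-1}))$. So inserting $\one_{\Omega'}$ costs a factor $O(\log N)$. Altogether
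\[
|\EE'(\nu g_1(L)g_2(L'))|\leq N^{(8+5/4-25)\delta+o(1)}=o(1).
\]
The same holds with $L$ and $L'$ interchanged, and this proves the claim.

Between neighbouring lattice points $L$ changes by at most $YN^{-1/2+o(1)}$. So \eqref{eq:periodic} applies, and with $\tilde b_{\chi'}$ denoting the coefficients that belong to $Y'$ it gives
\[
\EE'\big(\nu\vartheta_Y^\sharp(L)\vartheta_{Y'}^\sharp(L')\big)=\sum_{\chi,\chi'}\langle\nu\Lambda_\chi(L)\Lambda_{\chi'}(L')\rangle\,\EE'\big(b_\chi(L)\tilde b_{\chi'}(L')\big)+o(1).
\]
By \eqref{eq:b}, \eqref{eq:size}, and Lemma~\ref{lem:Euler}, this is $\omega^2(1+O(\Theta-1+\delta^2\Theta))$. Finally $\delta^2\Theta\leq\Theta-1+\delta^2$. The single average is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Expand the square in
\[
\mathcal V=\EE'\bigg(\nu\cdot\Big(\frac1{\#\cL}\sum_{\lambda\in\cL}\Big(\frac{\vartheta(L_\lambda(x,z^2))}{\omega}-1\Big)\Big)^2\bigg).
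\]
By Proposition~\ref{prop:corr} and Lemma~\ref{lem:weight}, the term of a pair $\lambda\neq\lambda'$ is $O(\Theta(\lambda,\lambda')-1+\delta^2)$. Since $\vartheta(L)\leq2\log N$, the diagonal term of $\lambda$ is $O(\omega^{-1}\Theta(\lambda,\lambda')\log N)$, for any $\lambda'\neq\lambda$. The two hypotheses on $\cL$ therefore give $\mathcal V\ll\delta^2$.

At a point of $\Omega'$ where no $L_\lambda(x,z^2)$ is prime, the square equals $1$. So these points contribute $O(\delta^2)$ to $\EE\nu$. By Lemma~\ref{lem:weight}, so do the points of $\Omega\smallsetminus\Omega'$, while the points with $f(x,z^2)$ prime contribute at least $c_1\delta$. Hence the pairs we want contribute at least $c_1\delta-O(\delta^2)$. This exceeds $c_1\delta/2$ if $\delta$ is small in terms of $D$. At these pairs $\nu\ll\log N$, which gives the lower bound for their number. The size of the prime $L_\lambda(x,z^2)$ is given by \eqref{eq:size}.
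\end{proof}

\section{The Minimal Ramification Problem}\label{sec:final}

Let $S$, $\Gamma$, and $V_\ell$ be as in Proposition~\ref{prop:local}, and let $\delta$ be as in Theorem~\ref{thm:primes}. The letter $\lambda$ again denotes the function on $E$. We first show that $\Gamma$ supplies a suitable set $\cL$. The treatment of the orders $o_\ell$ below is modelled on Romanoff's argument \cite{Romanoff}.

\begin{lemma}\label{lem:points}
For every large $N$ there is a set $\mathcal P\subseteq\Gamma$, on which $\lambda$ is injective, with the following properties. Neither $\mathcal P$ nor the implied constants depend on $w$.
\begin{enumerate}
\item $\#\mathcal P\asymp\log N$.
\item Every $P\in\mathcal P$ has canonical height $O(\log N)$ and satisfies $0<t(P)<1$ and $0<\eps(P)<\infty$. Moreover $\lambda(P)$ lies in $[2\delta^{-4},3\delta^{-4}]$ and has height at most $N^{\delta/2}$.
\item If $w$ and $N$ are large enough, the mean of $\Theta$ over pairs of distinct elements of $\lambda(\mathcal P)$ is at most $1+\delta^2$.
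\end{enumerate}
\end{lemma}

\begin{proof}
The identity component $E(\RR)^0$ is the oval $0\leq t\leq1$. The function $T_0-2$ is regular at $t=1$, and it has odd order there by \eqref{eq:T0}, so it vanishes. Thus $\eps$ has a pole at $(1,0)$. It also has a zero at $O$ and is odd in $y$, so it takes every real value on the oval. Hence there is an open arc of $E(\RR)^0$ on which $0<t<1$, $0<\eps<\infty$, and $2\delta^{-4}<\lambda<3\delta^{-4}$.

Choose independent points $P_1,P_2\in\Gamma\cap E(\RR)^0$, and consider
\[
j_1P_1+j_2P_2,\qquad1\leq j_1,j_2\leq j_0=c_2\sqrt{\log N}.
\]
These points have canonical height $O(j_0^2)$. So their $\lambda$-values have height at most $N^{\delta/2}$ if $c_2$ is small enough. The multiples of $P_1$ are equidistributed in the circle $E(\RR)^0$, so $\gg j_0^2$ of the points lie on the arc. Keeping one of them for each value of $\lambda$, we obtain a set $\mathcal P$ with the first two properties.

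For $\ell\notin S$, let $o_\ell$ be the order of $P_1$ modulo $\ell$. For fixed $j_2$, prescribing the reduction of $\lambda(j_1P_1+j_2P_2)$ confines $j_1$ to at most $\deg\lambda$ classes modulo $o_\ell$. Hence $\ell$ is singular for a proportion $O(1/o_\ell+1/j_0)$ of the pairs. Also, each pair has $O(\log N)$ singular primes, since they all divide a nonzero integer of size $N^{O(1)}$. Expanding $\Theta$ according to the largest prime that occurs gives $\Theta-1\ll\sum_{\ell>w}\theta_\ell(\log\ell)^C$. We treat the singular primes below and above $\log^2N$ separately, and find that the mean of $\Theta-1$ is
\[
\ll\sum_{\ell>w}(\log\ell)^C\Big(\frac1{\ell^2}+\frac1{\ell o_\ell}\Big)+\frac{(\log\log N)^{C+1}}{\sqrt{\log N}} .
\]
It remains to see that the series converges. A prime with $o_\ell=j$ divides the numerator of $t(jP_1)\neq0$, so there are $O(j^2)$ such primes. Thus $\sum_\ell o_\ell^{-4}<\infty$, and H\"older's inequality finishes the proof.
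\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $w\geq w_0$, larger than every prime of $S$, and so large that $\cL=\lambda(\mathcal P)$ satisfies both numbered hypotheses of Theorem~\ref{thm:primes} for large $N$. This is possible by Lemma~\ref{lem:points}, because $\omega\to\infty$. Since $\ZZ[1/W]$ is dense in $\prod_{\ell\leq w}\QQ_\ell$, there is a frame with
\[
a_0+M\ZZ_\ell\subseteq V_\ell\qquad\mbox{for all }\ell\leq w.
\]
By Proposition~\ref{prop:local}, every element of $\cL$ is admissible. So for arbitrarily large $N$ we obtain $\gg N^{3/2}/\log N$ pairs $(x,z)\in\Omega'$, each with a point $P\in\mathcal P$, such that
\[
q=f(x,z^2)\qquad\mbox{and}\qquad p=L_{\lambda(P)}(x,z^2)
\]
are primes. Here $N^{1/2}\leq p\leq N^{1+\delta}$, and $q\gg N^2$ by \eqref{eq:forms}.

A prime has $O(1)$ representations by $f$. Only $O(\log^2N)$ primes divide a numerator or a denominator of one of the numbers $t(P)$, $\eps(P)$, $1+D\eps(P)^2$ with $P\in\mathcal P$. We discard the pairs for which $q$ is such a prime. For a remaining pair, put $a=a_0z^2+Mx$, evaluate $t,\eps,\lambda,T$ at $(a,z,P)$, and let $K$ be the splitting field of $F_{t,T}$ over $\QQ$.

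\smallskip\noindent\textsc{Part 1:} \emph{The inertia group at $q$ is generated by an $(m-1)$-cycle.}
We have $v_q(Q)=1$. If $\eps a+z^2$ vanished modulo $q$, then so would $(1+D\eps^2)z^4$, which is impossible as $0<z<q$. So $v_q(T)=-1$ by \eqref{eq:three}. Since $t$ is a $q$-adic unit, the Newton polygon of $F_{t,T}$ has a segment from $(1,-1)$ to $(m,0)$. The inertia group therefore has an orbit of length $m-1$, and it is cyclic because $q>m$.

\smallskip\noindent\textsc{Part 2:} \emph{$K$ is totally real.}
By \eqref{eq:three} and Part 1 we have $T>-2$. Since $p>0$, we have $a<\lambda z^2$, and so $T<2$. By Lemma~\ref{lem:family}, $F_{t,T}$ has $m$ distinct real roots. In particular it is separable, so it defines the fibre of $\phi$ both at $(a,z,P)$ and at $(a/z^2,1,P)$.

\smallskip\noindent\textsc{Part 3:} \emph{$K$ is unramified outside $\{p,q\}$.}
If $\ell\leq w$, then $a/z^2\in a_0+M\ZZ_\ell\subseteq V_\ell$, and Proposition~\ref{prop:local} applies. Let $\ell>w$ be different from $p$ and $q$. Then $a\in\ZZ_\ell$, and $Q=c_0q$ is a unit. The substitution $(x,b)\mapsto(a_0b+Mx,b)$ is invertible over $\ZZ_\ell$, so $\ell\nmid p$ means that $[a:z^2]$ and $\lambda(P)$ have different reductions. Hence $(a,z,P)\in\cU(\ZZ_\ell)$, and \eqref{eq:spread} applies.

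\smallskip\noindent\textsc{Part 4:} \emph{$K$ has Galois group $S_m$.}
By Proposition~\ref{prop:local}, the Galois group meets every conjugacy class of $S_m$. No proper subgroup of a finite group does so.

\smallskip\noindent\textsc{Conclusion of the proof.}
There remain $\gg N^{3/2}/\log N$ values of $q$, but there are at most $N^{1+\delta}$ values of $p$. So for large $N$ some prime $p$ occurs together with $n$ distinct primes $q_1,\dots,q_n$, all different from $p$. Let $K_1,\dots,K_n$ be the corresponding fields.

The intersection of $K_i$ with the compositum of the other fields is Galois over $\QQ$ and unramified at $q_i$. An $(m-1)$-cycle is odd, so its conjugates generate $S_m$, and Part 1 shows that this intersection is $\QQ$. Therefore $K_1\cdots K_n$ has Galois group $S_m^n$. It is totally real and unramified outside $\{p,q_1,\dots,q_n\}$. These primes exceed $m$, so the ramification is tame. The ramified primes $q_i$ tend to infinity with $N$, so we obtain infinitely many fields.

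Finally, $m(S_m^n)\geq n$ because the abelianization of $S_m^n$ is $(\ZZ/2\ZZ)^n$.
\end{proof}

\end{document}
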